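\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\vx}{\vec{\mathbf x}}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\E}{\mathbf E}
\newcommand{\T}{\mathcal T}
\newcommand{\st}{\mathsf t}
\newcommand{\kl}{\mathsf c}
\newcommand{\se}{\mathsf e}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Positive product formulas]{Positive product formulas in Dunkl theory for all Weyl groups and small multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

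\begin{abstract}
Let $G$ be an irreducible Weyl group with positive roots $R_+$, and let $k$ be a constant multiplicity with $0<k\le 1/|R_+|$. We prove R\"osler's conjecture for $(G,k)$: the generalized Bessel functions satisfy a product formula with probability measures. Hence the Dunkl convolution of $G$-invariant functions preserves positivity and satisfies Young's inequality with constant one. Moreover, for every Weyl group and every multiplicity function $k>0$, we show that the distribution $f\mapsto\tau_{\x}f(\y)$ is supported in the set described by Horn's inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a root system in $\RN$, with reflection group $G$ and multiplicity function $k>0$. In the associated harmonic analysis, shifts are replaced by the Dunkl translations $\tau_{\x}$, and convolution by
\[
f*g(\x)=\int_{\RN}g(\y)\,\tau_{\x}f(-\y)\,dw(\y).
\]
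R\"osler \cite{R03} proved that translations of non-negative radial functions are non-negative. Her theorem is the source of many estimates in the theory, among them
\begin{equation}\label{eq:young}
\|f*g\|_{L^p(dw)}\le\|f\|_{L^p(dw)}\|g\|_{L^1(dw)}
\end{equation}
when one factor is radial. It does not extend to all functions. Dziuba\'nski and Hejna \cite{DH22} showed that translations fail to preserve positivity for every non-empty root system.

Between radial and arbitrary functions lie the $G$-invariant ones. Their analysis is governed by the generalized Bessel function $J$, the $G$-average of the Dunkl kernel. The conjecture stated in \cite{R03} asserts that there are compactly supported probability measures $\nu_{\x,\y}$ such that
\begin{equation}\label{eq:product}
J(\x,\xi)J(\y,\xi)=\int_{\RN}J(\z,\xi)\,d\nu_{\x,\y}(\z)\qquad\text{for all }\xi\in\mathbb C^N.
\end{equation}
This is classical in rank one. It also holds when $J$ is a spherical function of a flat symmetric space, which covers $k=1/2$ and $k=1$ for every Weyl group, and for three half-lines of multiplicities in type $B$ coming from matrix cones \cite{R07}. In type $A$ it is the positivity of the addition of random spectra with $\beta=2k$ \cite[Conjecture 2.1]{GM}, and it would follow from a conjecture of Stanley on Jack polynomials \cite[Conjecture 8.3]{St}. In higher rank, the proofs just mentioned start from actions of compact groups. No such action is available for small $k$.

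In this paper we prove the conjecture for every irreducible Weyl group and every constant multiplicity in the interval
\begin{equation}\label{eq:range}
0<k\le 1/|R_+|
\end{equation}
(see Theorem~\ref{teo:positive}). In particular, \eqref{eq:young} holds in this range for all $G$-invariant $f$ and $g$. The proof is the same for the classical and the exceptional types. For $k<1/|R_+|$ and regular $\x,\y,\z$ it expresses the density of $\nu_{\x,\y}$ as a positive multiple of
\begin{equation}\label{eq:intro}
\int_\Gamma\sum_{\vec v\in G^3}\Pi_{\vec v}\,
f_{v_1}(\x_1,\eta)f_{v_2}(\x_2,\eta)f_{v_3}(\x_3,\eta)\,dw(\eta).
\end{equation}
Here $\x_1,\x_2,\x_3$ are the conjugates of $\x,\y,-\z$ in the positive Weyl chamber $\Gamma$. The $f_v$ are non-negative solutions of the Bessel equation in $\Gamma$. The $\Pi_{\vec v}$ are centered Poincar\'e polynomials of moduli spaces of flags, evaluated at $e^{2\pi ik}$. Our result falls short of the full conjecture: we do not treat positivity for larger or non-constant $k$, or for non-crystallographic groups.

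The method also locates supports, with no restriction on $k$. Identify $\RN$ with a Cartan subalgebra of a compact Lie group $K$ whose Weyl group is $G$. We prove that the distribution $\gamma_{\x,\y}\colon f\mapsto\tau_{\x}f(\y)$ satisfies
\begin{equation}\label{eq:horn}
\supp\gamma_{\x,\y}\subseteq H(\x,\y):=\RN\cap\big(\Ad(K)\x+\Ad(K)\y\big)
\end{equation}
for every multiplicity function $k>0$ (see Theorem~\ref{teo:support}). For Weyl groups this sharpens the support theorems of Amri, Anker, and Sifi \cite[Theorem 5.1]{AAS} and of Dziuba\'nski and Hejna \cite[Theorem 1.7]{DH19}. For regular $\x,\y$ and almost every $k$, the set $H(\x,\y)$ is exactly the support of the symmetrized distribution (see Remark~\ref{rem:final}).

The kernel of the translation is an oscillatory integral of three Dunkl kernels. In Section~\ref{sec:formulas} we split each factor into pieces with a single frequency and rotate the contour until the oscillation disappears. The splitting uses the asymptotic integration of R\"osler and de Jeu \cite{RdJ}; see also Langen \cite{La} for uniform bounds. Across the walls the pieces transform by the Hecke algebra, whose role in the monodromy of the Bessel system is known from Opdam's work \cite{Op}. In Section~\ref{sec:applications} we show that in the Kazhdan--Lusztig basis every term of the resulting formula is non-negative. For the functions $f_v$ we use a diffusion with projections at the boundary, a device familiar from the heat equation on differential forms (see \cite{Hsu}). For the numbers $\Pi_{\vec v}$ we count stable points over finite fields, in the tradition of Harder--Narasimhan and Kirwan \cite{Ki}, using the convexity of stability weights on buildings \cite{MFK,KLM}.

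\section{Preliminaries and notation}

\subsection{Dunkl theory}
Throughout, $R$ spans $\RN$, $\|\alpha\|^2=2$ for $\alpha\in R$, and the group $G$ generated by the reflections $\sigma_\alpha$ is a Weyl group. The function $k\colon R\to(0,\infty)$ is $G$-invariant. We extend the scalar product bilinearly to $\mathbb C^N$ and write $\alpha(\lambda)=\langle\alpha,\lambda\rangle$.

Let $\alpha_1,\dots,\alpha_N$ be the simple roots, $s_j=\sigma_{\alpha_j}$, and let $\omega_1,\dots,\omega_N$ be the dual basis. The open positive chamber is $\Gamma$, and $\x_+$ is the point of $G\x$ in $\overline\Gamma$. A point $\x$ is \emph{regular} if $\x_+\in\Gamma$. We denote by $\ell$ the length function and by $g_0$ the longest element. Put
\[
\rho=\sum_j\omega_j,\qquad m=|R_+|,\qquad \kappa=\sum_{\alpha\in R_+}k(\alpha),\qquad D(a)=\{j:\ell(s_ja)<\ell(a)\}.
\]
For $\eta\in\Gamma$ we have $j\in D(a)$ if and only if $\alpha_j(a\eta)<0$.

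The measure $dw$ has density $w(\x)=\prod_{\alpha\in R_+}|\alpha(\x)|^{2k(\alpha)}$. The Dunkl operators
\[
T_\xi f(\x)=\partial_\xi f(\x)+\sum_{\alpha\in R_+}k(\alpha)\alpha(\xi)\frac{f(\x)-f(\sigma_\alpha\x)}{\alpha(\x)}
\]
commute \cite{Du}. The Dunkl kernel $E(\cdot,\y)$ is the analytic solution of $T_\xi f=\langle\xi,\y\rangle f$, $f(0)=1$. It is entire and symmetric, and $E(g\x,g\y)=E(\x,\y)$. For real $\x,\y$ one has $E(\x,\y)>0$ and $|E(\x,i\y)|\le1$ \cite{R99}. We set $J(\x,\y)=|G|^{-1}\sum_{g}E(g\x,\y)$.

The positivity statements will use the assumption
\begin{equation}\label{eq:S}\tag{S}
R\text{ is irreducible},\qquad N\ge2,\qquad k\text{ is constant},\qquad 0<k<1/m.
\end{equation}
Under \eqref{eq:S} the numbers $[n]=\sin(\pi kn)/\sin(\pi k)$ are positive for $1\le n\le m$. The degrees $d_1,\dots,d_N$ of $G$ are at most the Coxeter number $2m/N\le m$.

\subsection{Dunkl translations and convolution}
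Let $\mathbf c_k=\int e^{-\|\x\|^2/2}dw(\x)$. For $f\in\mathcal S(\RN)$,
\begin{equation}\label{eq:translation}
\begin{split}
\mathcal Ff(\xi)&=\mathbf c_k^{-1}\int f(\z)E(-\z,i\xi)\,dw(\z),\\
\langle\gamma_{\x,\y},f\rangle=\tau_{\x}f(\y)&=\mathbf c_k^{-1}\int E(\x,i\xi)E(\y,i\xi)\mathcal Ff(\xi)\,dw(\xi).
\end{split}
\end{equation}
The distribution $\gamma_{\x,\y}$ has compact support, and its value on $E(\cdot,\xi)$ is $E(\x,\xi)E(\y,\xi)$ (see \cite[Section 2]{R03}). Thus \eqref{eq:product} holds in the sense of distributions with
\[
\nu_{\x,\y}:=|G|^{-2}\sum_{a,b\in G}\gamma_{a\x,b\y},
\]
and the conjecture says that $\nu_{\x,\y}\ge0$. For $\phi_1,\phi_2\in\mathcal S(\RN)$ the convolution $\phi_1*\phi_2=\mathbf c_k\mathcal F^{-1}(\mathcal F\phi_1\mathcal F\phi_2)$ is a Schwartz function. By Fubini's theorem,
\begin{equation}\label{eq:smear}
\iint\langle\gamma_{\x,\y},f\rangle\,\phi_1(\x)\phi_2(\y)\,dw(\x)\,dw(\y)=\int f\cdot(\phi_1*\phi_2)\,dw.
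\end{equation}

For $\operatorname{Re}k>0$ the kernel $E$ is holomorphic in $k$ \cite{Op}, and $|E(\x,i\xi)|\le|G|^{1/2}$ \cite{dJ}. The identity $\|\xi\|^{2n}\mathcal Ff=\mathcal F((-\Delta_k)^nf)$, where $\Delta_k$ is the Dunkl Laplacian, gives decay of $\mathcal Ff$ locally uniformly in $k$. Therefore, for $f\in C_c^\infty(\RN)$,
\begin{equation}\label{eq:analytic}
\langle\gamma_{\x,\y},f\rangle\ \text{ is a real-analytic function of }k>0.
\end{equation}

\subsection{Hecke algebra}\label{sub:hecke}
Let $q_j=e^{2\pi ik(\alpha_j)}$, and let $q_a=q_{j_1}\cdots q_{j_r}$ for a reduced expression $a=s_{j_1}\cdots s_{j_r}$. The Hecke algebra $\mathcal H$ has a basis $(\st_u)_{u\in G}$ with $\st_e=1$ and
\begin{equation}\label{eq:hecke}
\st_{s_j}\st_u=\begin{cases}\st_{s_ju}&\text{if }j\notin D(u),\\ q_j^{-1}\st_{s_ju}+(1-q_j^{-1})\st_u&\text{if }j\in D(u).\end{cases}
\end{equation}
The usual basis is $(q_u\st_u)$. We write $A=\sum_uA(u)\st_u$ for $A\in\mathcal H$. The map $\chi(A)=\sum_uA(u)$ is a character.

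For constant $k$ put $q^{1/2}=e^{i\pi k}$. The Kazhdan--Lusztig basis is
\[
\kl_v=q^{-\ell(v)/2}\sum_{u\le v}p_{u,v}(q)\,q^{\ell(u)}\st_u,
\]
where $\le$ is the Bruhat order and $p_{u,v}$ are the Kazhdan--Lusztig polynomials. We use two facts from \cite{KL1,KL2}. First, $\kl_{s_j}\kl_v$ is either $(q^{1/2}+q^{-1/2})\kl_v$ or a combination of the $\kl_{v'}$ with non-negative integer coefficients. Second, $p_{u,v}(Q)$ is the trace of Frobenius on the intersection complex of the Schubert variety of $v$, at an $\mathbb F_Q$-point of the cell of $u$.

Assume \eqref{eq:S}. Let $\mathcal P$ be the cone of non-negative combinations of the $\kl_v$, and let
\[
\se_j=\frac{\kl_{s_j}}{[2]}=\frac{1+q\st_{s_j}}{1+q}.
\]
Then $\se_j\st_{s_j}=\se_j$, $\chi(\se_j)=1$, and $\se_j\mathcal P\subseteq\mathcal P$. By the hard Lefschetz theorem for Schubert varieties, $\chi(\kl_v)$ is a non-empty sum of numbers $[n]$ with $1\le n\le\ell(v)+1$. Also $\chi(\kl_{g_0})=\prod_j[d_j]$. Hence $\chi(\kl_v)>0$ for all $v$, and
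\begin{equation}\label{eq:compact}
\text{all products }\se_{j_1}\cdots\se_{j_n}\text{ lie in the compact set }\{A\in\mathcal P:\chi(A)=1\}.
\end{equation}

\subsection{Horn cone}\label{sub:horn}
Let $K$ be a compact connected semisimple Lie group with Cartan subalgebra $\RN$ and Weyl group $G$. For $\vx=(\x_1,\x_2,\x_3)\in\overline\Gamma{}^3$ and $\vec u\in G^3$ put
\[
\theta_{\vec u}=u_1\x_1+u_2\x_2+u_3\x_3,\qquad I(\vec u)=\{j:\langle\omega_j,\theta_{\vec u}\rangle>0\}.
\]
We call $\vx\in\Gamma^3$ \emph{generic} if $\langle\omega_j,\theta_{\vec u}\rangle\ne0$ for all $j$ and $\vec u$. The \emph{Horn cone}
\[
\mathcal C=\{\vx\in\overline\Gamma{}^3:0\in\Ad(K)\x_1+\Ad(K)\x_2+\Ad(K)\x_3\}
\]
is a closed convex cone. It is cut out of $\overline\Gamma{}^3$ by some of the inequalities $\langle\omega_j,\theta_{\vec u}\rangle\le0$ \cite{BS,KLM}. Note that $\z\in H(\x,\y)$ if and only if $(\x_+,\y_+,(-\z)_+)\in\mathcal C$.

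For regular $\x,\y$ the convex polytope $H(\x,\y)\cap\overline\Gamma$ has non-empty interior. Indeed, two Cartan subalgebras in general position intersect trivially, so the addition map on $\Ad(K)\x\times\Ad(K)\y$ is somewhere a submersion.

\subsection{Radial Dunkl process}\label{sub:process}
Let
\[
\mathcal L=\Delta_{\rm eucl}+2\sum_{\alpha\in R_+}\frac{k(\alpha)}{\alpha(\eta)}\,\partial_\alpha.
\]
For a Brownian motion $W_t$, the equation $dX_t=dW_t+\sum_{\alpha\in R_+}k(\alpha)\alpha(X_t)^{-1}\alpha\,dt$ with $X_0\in\Gamma$ has a unique continuous solution in $\overline\Gamma$, with locally integrable drift \cite{De,Le}. Its generator is $\frac12\mathcal L$, and $\|X_t\|$ is a Bessel process of dimension $\mathbf N=N+2\kappa$. The process may hit the walls, but almost surely it never lies on two walls at the same time \cite{Le}.

\section{Formulas and estimates for the Dunkl kernel and its triple products}\label{sec:formulas}

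In this section $\x\in\Gamma$, and all constants are locally uniform in $\x$. The group $G$ acts on $V=\mathbb C^G$ by $(L_aU)_g=U_{a^{-1}g}$. Let $(e_g)$ be the standard basis of $V$, and let $\Lambda_\xi e_g=\langle g\x,\xi\rangle e_g$. The function
\[
\E(\lambda)=\E(\x,\lambda)=\big(E(g\x,i\lambda)\big)_{g\in G}
\]
satisfies $\E(a\lambda)=L_a\E(\lambda)$ and solves the system
\begin{equation}\label{eq:system}
\partial_\xi U=i\Lambda_\xi U-\sum_{\alpha\in R_+}k(\alpha)\frac{\alpha(\xi)}{\alpha(\lambda)}(1-L_{\sigma_\alpha})U.
\end{equation}
This system is integrable, because the Dunkl operators commute (see \cite{Op}). Its local solutions form a space of dimension $|G|$, and they continue analytically along every path avoiding the hyperplanes $\alpha(\lambda)=0$. If $U$ is a solution, then so is $L_a^{-1}U(a\,\cdot)$. We consider the solutions on the set
\[
\T=\{\lambda\in\mathbb C^N:\operatorname{Re}\lambda\in\overline\Gamma,\ \alpha(\lambda)\ne0\text{ for all }\alpha\in R\},
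\]
which is star-shaped with respect to $\rho$. For $\lambda\in\T$ we put, using principal branches,
\[
\varpi(\lambda)=\prod_{\alpha\in R_+}\alpha(\lambda)^{k(\alpha)},\qquad\delta(\lambda)=\min_{\alpha\in R}|\alpha(\lambda)|,
\]
\[
\Psi_\infty(\lambda)=\prod_{\alpha\in R_+}(1+|\alpha(\lambda)|)^{-k(\alpha)},\qquad
\Psi_0(\lambda)=\prod_{\alpha\in R_+}(1+|\alpha(\lambda)|^{-1})^{k(\alpha)}.
\]
Thus $|\varpi|^{-1}=\Psi_\infty\Psi_0$.

\begin{lemma}\label{lem:jost}
The system \eqref{eq:system} has a basis of solutions $(U^u)_{u\in G}$ such that, uniformly on $\T$,
\begin{equation}\label{eq:asymptotic}
\varpi(\lambda)e^{-i\langle u\x,\lambda\rangle}U^u(\lambda)=e_u+O(\delta(\lambda)^{-1})\qquad\text{as }\delta(\lambda)\to\infty,
\end{equation}
\begin{equation}\label{eq:bound}
\|U^u(\lambda)\|\le C|e^{i\langle u\x,\lambda\rangle}|\,\Psi_\infty(\lambda)\Psi_0(\lambda)^2.
\end{equation}
\end{lemma}

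\begin{proof}
Fix a solution $U$ and $\lambda\in\T$, and write $\delta=\delta(\lambda)$. The function $z(t)=e^{-it\Lambda_\rho}(\varpi U)(\lambda+t\rho)$, $t\ge0$, satisfies $z'=F(t)z$, where the only non-zero entries of $F$ are
\[
F(t)_{g,\sigma_\alpha g}=k(\alpha)\frac{\alpha(\rho)}{\alpha(\lambda+t\rho)}\,e^{-it\alpha(g\x)\alpha(\rho)},\qquad\alpha\in R_+.
\]
The frequencies $\alpha(g\x)\alpha(\rho)$ are real and non-zero, and
\begin{equation}\label{eq:lower}
|\alpha(\lambda+t\rho)|^2\ge|\alpha(\lambda)|^2+t^2\alpha(\rho)^2.
\end{equation}
So $F(t)=O((\delta+t)^{-1})$, and integration by parts gives the same bound for $F_1(t)=\int_t^\infty F$. Since $((1+F_1)z)'=F_1Fz$, Gronwall's lemma shows that $z(\infty)$ exists and that, for some constant $t_0$,
\begin{equation}\label{eq:tail}
z(t)=\big(1+O((\delta+t)^{-1})\big)z(\infty)\qquad\text{if }\delta+t\ge t_0.
\end{equation}
On $[0,t_0]$ we use $\|F(t)\|\le\sum_{\alpha\in R_+}k(\alpha)\alpha(\rho)|\alpha(\lambda+t\rho)|^{-1}$ and \eqref{eq:lower}. Gronwall's lemma then gives
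\begin{equation}\label{eq:head}
\|z(0)\|\le C\Psi_0(\lambda)\|z(t_0)\|.
\end{equation}

Let $Z(\mu)=e^{-i\Lambda_\mu}(\varpi U)(\mu)$. Then $Z(\lambda+t\rho)\to e^{-i\Lambda_\lambda}z(\infty)$. For $\lambda$ in a bounded subset of $\overline\T$ we have $\|\nabla Z(\lambda+t\rho)\|\le Ct^{-1}\|Z(\lambda+t\rho)\|$, so this limit is independent of $\lambda$. By \eqref{eq:tail}, the linear map sending $U$ to the limit is injective, hence bijective. Let $U^u$ be the solution with limit $e_u$. For it $z(\infty)=e^{i\langle u\x,\lambda\rangle}e_u$, and both claims follow from \eqref{eq:tail} and \eqref{eq:head}.
\end{proof}

We now decompose
\[
\E=\sum_{u\in G}\E^u,\qquad\E^u=a_uU^u,\qquad\varphi_u=\frac1{|G|}\sum_{g\in G}\E^u_g.
\]
Then $\sum_u\varphi_u(\lambda)=J(\x,i\lambda)$. Evaluating at $t\rho$ for a fixed large $t$ shows that the scalars $a_u$ are locally bounded in $\x$. So \eqref{eq:bound} holds for $\E^u$. The averages $\varphi_u$ behave better near the walls.

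\begin{lemma}\label{lem:scalar}
Assume \eqref{eq:S}. Then $\mathcal L\varphi_u=-\|\x\|^2\varphi_u$, the function $\varphi_u$ extends continuously to $\overline\T$, and
\[
|\varphi_u(\lambda)|\le C|e^{i\langle u\x,\lambda\rangle}|\,\Psi_\infty(\lambda).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:system}, we have $\nabla\varphi_u=i|G|^{-1}\sum_g\E^u_g\,g\x$ and
\begin{equation}\label{eq:second}
\partial_\xi\nabla\varphi_u=-\frac1{|G|}\sum_{g}\langle g\x,\xi\rangle\E^u_g\,g\x-k\sum_{\alpha\in R_+}\frac{\alpha(\xi)}{\alpha(\lambda)}\langle\alpha,\nabla\varphi_u\rangle\alpha.
\end{equation}
Taking the trace gives the differential equation.

Fix $\lambda\in\overline\T$. Put $M=|e^{i\langle u\x,\lambda\rangle}|\Psi_\infty(\lambda)$ and $y(t)=\nabla\varphi_u(\lambda+t\rho)$ for $0<t\le1$. By \eqref{eq:bound}, $\|\E^u(\lambda+t\rho)\|\le CMt^{-2\kappa}$. Since $R$ is irreducible and $N\ge2$,
\[
\sum_{\alpha\in R_+}|\langle\alpha,y\rangle|^2=\frac{2m}N\|y\|^2\le m\|y\|^2.
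\]
Also $|\alpha(\rho)/\alpha(\lambda+t\rho)|\le1/t$. Hence \eqref{eq:second} and the Cauchy--Schwarz inequality give
\[
\|y'(t)\|\le\kappa t^{-1}\|y(t)\|+CMt^{-2\kappa}.
\]
Thus $(t^\kappa\|y\|)'\ge-CMt^{-\kappa}$ almost everywhere. As $\kappa=km<1$, integration over $[t,1]$ yields $\|y(t)\|\le CMt^{-\kappa}$. This bound is integrable at $0$. Therefore $\varphi_u(\lambda+t\rho)$ is $O(M)$ and converges as $t\to0$, locally uniformly in $\lambda\in\overline\T$.
\end{proof}

Next we describe the behavior of the $\E^u$ across the walls. Let
\[
\mathbf\Phi(\lambda)=\sum_{u\in G}\E^u(\lambda)\otimes\st_u\in V\otimes\mathcal H,\qquad
\T_j=\{\lambda\in\T:\alpha_j(\lambda)\in-i(0,\infty)\}.
\]
The set $\T_j$ is connected, and $s_j\T_j\subseteq\T$.

\begin{proposition}\label{prop:walls}
All the scalars $a_u$ are non-zero, and
\begin{equation}\label{eq:walls}
\mathbf\Phi(s_j\lambda)=(L_{s_j}\otimes\st_{s_j})\,\mathbf\Phi(\lambda)\qquad\text{for }\lambda\in\T_j.
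\end{equation}
Consequently,
\begin{equation}\label{eq:chambers}
\mathbf\Phi(-ia\eta)=(L_a\otimes\st_a)\,\mathbf\Phi(-i\eta)\qquad\text{for }a\in G,\ \eta\in\Gamma.
\end{equation}
\end{proposition}

\begin{proof}
Write $s=s_j$ and $\zeta=e^{-i\pi k(\alpha_j)}$. Define an operator $\mathcal A$ on solutions by $\mathcal AU(\lambda)=L_sU(s\lambda)$ for $\lambda\in\T_j$. Let $\mathcal AU^u=\sum_gb_gU^g$. On $\T_j$ we have $\varpi(\lambda)=\zeta\varpi(s\lambda)$.

Take $\eta\in\RN$ with $\alpha_j(\eta)<0$, put $\lambda=t(\rho-\omega_j+i\eta)$, and let $t\to\infty$. By \eqref{eq:asymptotic} at $s\lambda$,
\[
\varpi(\lambda)e^{-i\langle su\x,\lambda\rangle}\mathcal AU^u(\lambda)\to\zeta e_{su}.
\]
By \eqref{eq:asymptotic} at $\lambda$, this forces $b_{su}=\zeta$ and $b_ge^{-t\langle g\x-su\x,\eta\rangle}\to0$ for $g\ne su$. Suppose $b_g\ne0$ for such a $g$. Since $\eta$ is arbitrary in a half-space, $g\x-su\x$ is a negative multiple of $\alpha_j$. The vectors $g\x$ and $su\x$ have equal length, so $g=u$ and $j\in D(u)$.

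Thus for $j\notin D(u)$ there is a scalar $b$ with
\[
\mathcal AU^u=\zeta U^{su},\qquad\mathcal AU^{su}=\zeta U^u+bU^{su}.
\]
Since $\mathcal A\E=\E$, it follows that $\mathcal A$ fixes $\E^u+\E^{su}$ and that $a_u=\zeta a_{su}$. As $\E\ne0$, no $a_u$ vanishes. Using $\zeta^2=q_j^{-1}$ we get
\[
\mathcal A\E^u=q_j^{-1}\E^{su},\qquad\mathcal A\E^{su}=\E^u+(1-q_j^{-1})\E^{su}.
\]
By \eqref{eq:hecke}, this is \eqref{eq:walls}. Finally, $-ia\eta\in\T_j$ whenever $j\notin D(a)$, so \eqref{eq:chambers} follows by induction on $\ell(a)$.
\end{proof}

For generic $\vx$ we define a trilinear form on $\mathcal H$ by
\begin{equation}\label{eq:P}
P_{\vx}(A_1,A_2,A_3)=\sum_{a\in G}(-1)^{|D(a)|}q_a\sum_{\vec u:\,I(\vec u)=D(a)}\ \prod_{l=1}^3(\st_aA_l)(u_l).
\end{equation}
By inclusion--exclusion,
\begin{equation}\label{eq:P2}
P_{\vx}(A_1,A_2,A_3)=\sum_{I\subseteq\{1,\dots,N\}}(-1)^{|I|}\sum_{a:\,D(a)\subseteq I}q_a\sum_{\vec u:\,I\subseteq I(\vec u)}\ \prod_{l=1}^3(\st_aA_l)(u_l).
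\end{equation}
Its values on the basis $(\st_v)$ are Laurent polynomials in the $q_j$.

Let $\beta$ be a $G$-invariant trilinear form on $V$. One example is the product $\beta_0$ of the three averages $|G|^{-1}\sum_gU_g$. For $\varepsilon>0$ put
\[
\mathcal K^\beta_\varepsilon(\vx)=\int_\Gamma\beta\big(\E(\x_1,\lambda),\E(\x_2,\lambda),\E(\x_3,\lambda)\big)e^{-\varepsilon\langle\rho,\lambda\rangle}\,dw(\lambda),
\]
\[
\beta_{\vec u}(\lambda)=\beta\big(\E^{u_1}(\x_1,\lambda),\E^{u_2}(\x_2,\lambda),\E^{u_3}(\x_3,\lambda)\big).
\]

\begin{theorem}\label{teo:formula}
Assume either that $4\kappa<1$, or that \eqref{eq:S} holds and $\beta=\beta_0$. For generic $\vx$, the limit of $\mathcal K^\beta_\varepsilon(\vx)$ as $\varepsilon\to0$ is the absolutely convergent integral
\begin{equation}\label{eq:main}
\mathcal K^\beta(\vx)=(-i)^Ne^{-i\pi\kappa}\int_\Gamma\sum_{\vec v\in G^3}P_{\vx}(\st_{v_1},\st_{v_2},\st_{v_3})\,\beta_{\vec v}(-i\eta)\,dw(\eta).
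\end{equation}
For fixed $\x_1,\x_2\in\Gamma$, the convergence also holds in $L^1_{\rm loc}(\Gamma)$ with respect to $\x_3$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:jost} and~\ref{lem:scalar},
\begin{equation}\label{eq:majorant}
|\beta_{\vec u}(\lambda)\varpi(\lambda)^2|\le C|e^{i\langle\theta_{\vec u},\lambda\rangle}|\,\Psi(\lambda)\qquad\text{on }\T,
\end{equation}
with $\Psi=\Psi_\infty\Psi_0^4$ in the first case and $\Psi=\Psi_\infty$ in the second. The function $\Psi$ decreases in each $|\alpha(\lambda)|$. If $4\kappa<1$, H\"older's inequality shows that the integrals of $\Psi_0^4$ over unit cubes in $\RN$ are uniformly bounded. So in both cases
\begin{equation}\label{eq:integrable}
\int_{\RN}\Psi(\eta)\prod_{j=1}^N(1+|\alpha_j(\eta)|)^{-1}d\eta<\infty.
\end{equation}

Now $\mathcal K^\beta_\varepsilon$ is the sum over $\vec u$ of the integrals of $\beta_{\vec u}\varpi^2e^{-\varepsilon\langle\rho,\cdot\rangle}$ over $\Gamma$. In the term $\vec u$ write $\lambda=\sum_j\lambda_j\omega_j$, and fix $0<\vartheta<\pi/2$. One variable at a time, rotate the half-line $\lambda_j>0$ by the angle $\vartheta$ if $j\in I(\vec u)$, and by $-\vartheta$ otherwise. Cauchy's theorem applies, since in these sectors
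\[
|e^{i\langle\theta_{\vec u},\lambda\rangle}|\le1,\qquad\Psi(\lambda)\le\Psi(\operatorname{Re}\lambda),\qquad|e^{-\varepsilon\langle\rho,\lambda\rangle}|\le e^{-c\|\lambda\|}.
\]
Let $\vartheta\to\pi/2$ and then $\varepsilon\to0$. Both limits may be taken under the integral sign, by \eqref{eq:majorant}, the bound $\Psi(\lambda)\le\Psi(\operatorname{Im}\lambda)$, and genericity. The term $\vec u$ tends to
\[
(-i)^N(-1)^{|I(\vec u)|}\int\beta_{\vec u}(-i\eta')\,\varpi(-i\eta')^2\,d\eta',
\]
where $\eta'$ ranges over the set on which $\alpha_j(\eta')<0$ exactly for $j\in I(\vec u)$. Up to a null set, this is the union of the chambers $a\Gamma$ with $D(a)=I(\vec u)$. For $\eta\in\Gamma$ we have $\varpi(-ia\eta)^2=e^{-i\pi\kappa}q_aw(\eta)$. By \eqref{eq:chambers} and the invariance of $\beta$,
\[
\beta_{\vec u}(-ia\eta)=\sum_{\vec v}\beta_{\vec v}(-i\eta)\prod_{l=1}^3(\st_a\st_{v_l})(u_l).
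\]
Summing over $\vec u$ and $a$ gives \eqref{eq:main}.

After the rotation, the term $\vec u$ is bounded, uniformly in $\varepsilon$, by
\[
C\int_{\RN}\Psi(\eta)\exp\Big(-\sum_j|\alpha_j(\eta)|\,|\langle\omega_j,\theta_{\vec u}\rangle|\Big)d\eta.
\]
The numbers $\langle\omega_j,\theta_{\vec u}\rangle$, $1\le j\le N$, are affine coordinates of $\x_3$. By \eqref{eq:integrable} this bound is locally integrable in $\x_3$, which proves the last assertion.
\end{proof}

\begin{corollary}\label{cor:density}
Let $\x=g_1\x_1$, $\y=g_2\x_2$, and $-\z=g_3\x_3$, where $g_l\in G$ and $\x_l\in\Gamma$. On the set of regular $\z$ the following hold, with densities taken with respect to $dw(\z)$.
\begin{enumerate}[(a)]
\item If $4\kappa<1$, then $\gamma_{\x,\y}$ has density $\mathbf c_k^{-2}\mathcal K^\beta(\vx)$, where
\[
\beta(U,U',U'')=\sum_{a\in G}U_{ag_1}U'_{ag_2}U''_{ag_3}.
\]
\item If \eqref{eq:S} holds, then $\nu_{\x,\y}$ has density $\mathbf c_k^{-2}|G|\,\mathcal K^{\beta_0}(\vx)$.
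\end{enumerate}
\end{corollary}

\begin{proof}
Let $f\in C_c^\infty(\RN)$ be supported in the regular set. Insert the factor $e^{-\varepsilon\langle\rho,\xi_+\rangle}$ in the second integral of \eqref{eq:translation}, use Fubini's theorem, and split the $\xi$-integral into chambers. For (b), also average over $g_1$ and $g_2$. Then apply Theorem~\ref{teo:formula}.
\end{proof}

\section{Applications to supports and positivity}\label{sec:applications}

\subsection{Supports of Dunkl translations}

\begin{lemma}\label{lem:vanish}
If $\vx$ is generic and $\vx\notin\mathcal C$, then $P_{\vx}=0$.
\end{lemma}

\begin{proof}
We treat the parameters of $\mathcal H$ as indeterminates and use induction on $N$. For $N=0$ there is nothing to prove.

We first show that $P_{\vx}$ has no jump at a point $\vx\in\Gamma^3\setminus\mathcal C$ lying on exactly one of the hyperplanes $\langle\omega_j,\theta_{\vec u}\rangle=0$. For each $\vec u$, at most one of the $N$ independent forms $\langle\omega_j,\theta_{\vec u}\rangle$ vanishes there. Such a form depends only on $j$ and the cosets $G_ju_l$, where $G_j$ is the stabilizer of $\omega_j$. So the jump is a sum of contributions indexed by $j$ and triples of cosets. Up to sign, each contribution is the part of \eqref{eq:P2} with $j\in I$ and $u_l$ in the given cosets, the condition $I\subseteq I(\vec u)$ being replaced by $I\setminus\{j\}\subseteq I(\vec u)$.

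Write $a=a'a''$ and $u_l=u_l'u_l''$, where $a',u_l'\in G_j$ and $a'',u_l''$ are shortest in their cosets. Then $D(a)\setminus\{j\}=D(a')$, and
\[
(\st_aA_l)(u_l)=(\st_{a'}A_l')(u_l'),\qquad\text{where }A_l'=\sum_{b\in G_j}(\st_{a''}A_l)(bu_l'')\,\st_b.
\]
Let $\x_l'$ be the orthogonal projection of $u_l''\x_l$ onto $\omega_j^\perp$. It lies in the open positive chamber of $G_j$. The components of the $u_l''\x_l$ along $\omega_j$ sum to zero, so $\theta_{\vec u}=\sum_lu_l'\x_l'$. Hence the contribution equals
\[
\pm\sum_{a''}q_{a''}P'(A_1',A_2',A_3'),
\]
where $P'$ is the form attached to $G_j$ and the generic triple $(\x_1',\x_2',\x_3')$. This triple is outside the Horn cone of the derived group of the centralizer of $\omega_j$ in $K$, since otherwise $\vx\in\mathcal C$. By induction $P'=0$.

Now let $\vx\notin\mathcal C$ be generic. Choose a linear form $\sum_l\langle\eta_l,\x_l\rangle$ which is positive at $\vx$ and non-positive on $\mathcal C$. By the above, $P$ is constant on the generic points of the open convex subset of $\Gamma^3$ where this form is positive. By symmetry we may assume $\langle\eta_3,\x_3\rangle>0$. After perturbing and dilating $\x_3$, we may therefore assume that
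\[
I(\vec u)=I'(u_3):=\{j:\langle\omega_j,u_3\x_3\rangle>0\}\qquad\text{for all }\vec u.
\]
Put $\chi_I(A)=\sum_{u:\,I\subseteq I'(u)}A(u)$ and $S_I=\sum_{a:\,D(a)\subseteq I}q_a\st_a$. Then \eqref{eq:P2} reads
\[
P_{\vx}(A_1,A_2,A_3)=\chi(A_1)\chi(A_2)\sum_I(-1)^{|I|}\chi_I(S_IA_3).
\]
The element $S=\sum_aq_a\st_a$ satisfies $SA=\chi(A)S$. It factors as $(\sum_bq_b\st_b)S_I$, where $b$ runs over the subgroup generated by the $s_j$, $j\notin I$. For such $b$ we have $\chi_I(\st_bA)=\chi_I(A)$. Hence $(\sum_bq_b)\chi_I(S_IA)=\chi(A)\chi_I(S)$, and so $\chi_I(S_IA)=\chi(A)\chi_I(S_I)$.

It remains to show that $P_{\vx}(1,1,1)=0$. By \eqref{eq:P}, only elements $a$ with $I'(a)=D(a)$ contribute. There are none, because for such an $a$ every term of
\[
\|\x_3\|^2=\sum_j\alpha_j(a\x_3)\langle\omega_j,a\x_3\rangle
\]
would be non-positive.
\end{proof}

\begin{theorem}\label{teo:support}
For every Weyl group, every multiplicity function $k>0$, and all $\x,\y\in\RN$, we have $\supp\gamma_{\x,\y}\subseteq H(\x,\y)$.
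\end{theorem}

\begin{proof}
By \eqref{eq:analytic}, we may assume $4\kappa<1$. Let $\z_0\notin H(\x_0,\y_0)$. Choose open neighborhoods $\Omega_1,\Omega_2,\Omega_3$ of $\x_0,\y_0,\z_0$ such that $\z\notin H(\x,\y)$ throughout $\Omega_1\times\Omega_2\times\Omega_3$. Let $\phi_l\in C_c^\infty(\Omega_l)$ for $l=1,2$.

By \eqref{eq:smear}, Corollary~\ref{cor:density}(a), and Lemma~\ref{lem:vanish}, the function $\phi_1*\phi_2$ vanishes at the regular points of $\Omega_3$. By continuity it vanishes on $\Omega_3$. Thus the left side of \eqref{eq:smear} is zero for every $f\in C_c^\infty(\Omega_3)$. Since $\phi_1,\phi_2$ are arbitrary and $\tau_{\x}f(\y)$ is continuous, $\tau_{\x_0}f(\y_0)=0$.
\end{proof}

For example, let $R=A_2$ and $\x=\y=(2,-1,-1)$. Then $H(\x,\y)\cap\overline\Gamma$ is a segment, while the set in \cite[Theorem 5.1]{AAS} has non-empty interior.

\subsection{Non-negative solutions of the Bessel equation}
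Assume \eqref{eq:S}. For $\x\in\Gamma$ and $\eta\in\overline\Gamma$ we define the functions $f_v$ by
\begin{equation}\label{eq:fv}
\Phi(\eta):=\sum_{u\in G}\varphi_u(-i\eta)\,\st_u=\sum_{v\in G}f_v(\x,\eta)\,\kl_v.
\end{equation}

\begin{proposition}\label{prop:fv}
We have $f_v\ge0$ for all $v\in G$. Moreover, $f_{g_0}(\x,\cdot)>0$ almost everywhere.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:scalar}, $\Phi$ is continuous on $\overline\Gamma$ and $\mathcal L\Phi=\|\x\|^2\Phi$ in $\Gamma$. For $u\ne e$ the vector $u\x$ lies outside $\overline\Gamma$. So the same lemma gives a constant $c<1$ with
\begin{equation}\label{eq:infinity}
\Phi(\eta)=J(\x,\eta)\,1+\sum_{u\ne e}\varphi_u(-i\eta)(\st_u-1)=J(\x,\eta)\,1+O(e^{c\|\x\|\|\eta\|}).
\end{equation}

Let $\Gamma_j$ be the relative interior of the wall $\overline\Gamma\cap\alpha_j^\perp$. We claim that
\begin{equation}\label{eq:boundary}
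\se_j\Phi=\Phi\text{ on }\Gamma_j,\qquad\text{and}\qquad\se_j\Phi\text{ extends smoothly across }\Gamma_j.
\end{equation}
Let $\eta\in\Gamma_j$. Average the coordinates in \eqref{eq:walls} and let $\lambda\to-i\eta$. This gives $\st_{s_j}\Phi(\eta)=\Phi(\eta)$, which is the first claim.

For the second, put $\psi=\se_j\sum_u\varphi_u\st_u$. Since $\se_j\st_{s_j}=\se_j$, we have $\psi\circ s_j=\psi$ on $\T_j\cup s_j\T_j$. Thus the continuations of $\psi$ through $\T_j$ and through $s_j\T_j$ both equal $\psi\circ s_j$. So $\psi$ is single-valued in a small complex neighborhood of $-i\eta$ with the hyperplane $\alpha_j=0$ removed. By Lemma~\ref{lem:scalar}, it is bounded near those points of the hyperplane where the other positive roots have positive real part. Its negative Laurent coefficients in the variable $\alpha_j(\lambda)$ therefore vanish on an open subset of the hyperplane, hence identically. This proves \eqref{eq:boundary}.

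Now start the process of Subsection~\ref{sub:process} at $\eta\in\Gamma$. Let $t_1$ be the first time it hits a wall, say $\Gamma_{j_1}$. Let $t_{n+1}$ be the first time after $t_n$ at which it hits a wall $\Gamma_{j_{n+1}}$ different from $\Gamma_{j_n}$. The paths are continuous and avoid intersections of walls, so $t_n\to\infty$. Put $M_t=1$ for $t<t_1$ and $M_t=\se_{j_1}\cdots\se_{j_n}$ for $t_n\le t<t_{n+1}$, and consider
\[
Z_t=e^{-t\|\x\|^2/2}M_t\Phi(X_t).
\]
By the first part of \eqref{eq:boundary}, $Z_t$ is continuous. By the second part, It\^o's formula applies to $\se_{j_n}\Phi(X_t)$ on $[t_n,t_{n+1})$. Hence $Z_t$ is a local martingale on each of these intervals, and likewise on $[0,t_1)$. By \eqref{eq:compact}, it is bounded up to the exit time $\sigma$ from the ball $\|\cdot\|<r$, where $r>\|\eta\|$. Optional stopping and bounded convergence give $\Phi(\eta)=\mathbb E\,Z_\sigma$.

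For the Bessel process $\|X_t\|$ one has
\[
\mathbb E\,e^{-\sigma\|\x\|^2/2}=\frac{\iota(\|\x\|\|\eta\|)}{\iota(\|\x\|r)}=O\big(r^{(\mathbf N-1)/2}e^{-r\|\x\|}\big),\qquad\iota(t)=t^{1-\mathbf N/2}I_{\mathbf N/2-1}(t),
\]
where $I_{\mathbf N/2-1}$ is the modified Bessel function. So the error term in \eqref{eq:infinity} contributes nothing in the limit, and
\[
\Phi(\eta)=\lim_{r\to\infty}\mathbb E\big[e^{-\sigma\|\x\|^2/2}J(\x,X_\sigma)M_\sigma\big].
\]
Since $J>0$ and $M_\sigma\in\mathcal P$, we get $\Phi(\eta)\in\mathcal P$. That is, $f_v\ge0$.

Finally, $f_{g_0}(\x,\eta)=q^{-m/2}\varphi_{g_0}(-i\eta)$ is real-analytic in $\eta\in\Gamma$. It is not identically zero, by \eqref{eq:asymptotic} and $a_{g_0}\ne0$.
\end{proof}

\subsection{Stable triples of flags}
Assume \eqref{eq:S}. For generic $\vx$ we define the numbers $\Pi_{\vec v}=\Pi_{\vec v}(\vx)$ by
\begin{equation}\label{eq:Pi}
(-i)^Nq^{-m/2}P_{\vx}(\kl_{v_1},\kl_{v_2},\kl_{v_3})=(2\sin\pi k)^N\,\Pi_{\vec v}.
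\end{equation}
To find their signs we replace $q$ by a prime power.

Both $P_{\vx}$ and the condition $\vx\in\mathcal C$ depend only on the signs of the numbers $\langle\omega_j,\theta_{\vec u}\rangle$. After a small perturbation and a dilation, we may thus assume that the $\x_l$ are dominant weights of the split adjoint group $\mathbb G$ of the type of $K$. Let $\mathcal B$ be its flag variety, and let $\pos(B,B')\in G$ denote the relative position of two flags. Let $\mathcal X\subseteq\mathcal B^3$ be the semistable locus for the ample line bundle defined by $\vx$.

We use the following facts from geometric invariant theory (see \cite{MFK,BS}). By the Hilbert--Mumford criterion, $(B_1,B_2,B_3)\in\mathcal X$ if and only if
\begin{equation}\label{eq:HM}
\mu(B,\eta):=\sum_{l=1}^3\langle\eta,\pos(B,B_l)\x_l\rangle\le0\qquad\text{for all }B\in\mathcal B,\ \eta\in\overline\Gamma.
\end{equation}
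Since $\vx$ is generic, these inequalities are then strict for $\eta\ne0$. So all points of $\mathcal X$ are stable. For a triple defined over a finite field $\mathbb F_Q$, it suffices to test \eqref{eq:HM} on $B\in\mathcal B(\mathbb F_Q)$, by Kempf's rationality theorem \cite{Ke}. By the Kempf--Ness theorem, $\mathcal X(\mathbb C)\ne\emptyset$ if $\vx\in\mathcal C$.

All these objects are defined over $\mathbb Z$. We fix a large prime $p$, so that in characteristic $p$ the stabilizers of points of $\mathcal X$ are finite and reduced, and $\mathcal X\ne\emptyset$ if $\vx\in\mathcal C$. Let $Q$ be a power of $p$, and fix $B_0\in\mathcal B(\mathbb F_Q)$.

\begin{lemma}\label{lem:count}
The value at $q=Q$ of the Laurent polynomial $P_{\vx}(\st_{v_1},\st_{v_2},\st_{v_3})$ is the proportion of stable triples among all $(B_1,B_2,B_3)\in\mathcal B(\mathbb F_Q)^3$ with $\pos(B_0,B_l)=v_l$.
\end{lemma}

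\begin{proof}
There are $Q^{\ell(a)}$ flags $B$ with $\pos(B,B_0)=a$. For each of them, $(\st_a\st_v)(u)$ is the proportion of flags $B'$ with $\pos(B,B')=u$ among those with $\pos(B_0,B')=v$. By \eqref{eq:P2}, the value in question is therefore the average over the triples of
\begin{equation}\label{eq:euler}
\sum_{(B,I)}(-1)^{|I|},
\end{equation}
where the sum is over the pairs with $D(\pos(B,B_0))\subseteq I$ and $\mu(B,\omega_j)>0$ for all $j\in I$.

Fix the triple, and regard the elements of $\mathcal B(\mathbb F_Q)$ as the chambers of the Tits building. Every simplex, including the empty one, lies in a unique chamber $B$ nearest to $B_0$. If its vertices have the set of types $I$, this chamber is characterized by $D(\pos(B,B_0))\subseteq I$. Thus \eqref{eq:euler} equals one minus the Euler characteristic of the full subcomplex $\Sigma$ spanned by the vertices at which $\mu>0$.

The pairs $(B,\eta)$, $\eta\in\overline\Gamma$, parametrize the Euclidean cone over the building. This cone is a CAT(0) space \cite[II.3 and II.10A]{BH}. Computing in an apartment containing $B$ and $B_l$, we see that the $l$-th term of $\mu$ is $-\|\x_l\|$ times the Busemann function of the ray through $(B_l,\x_l)$. Busemann functions are convex \cite[II.8]{BH}. So the set $\{\mu>0\}$ is convex, hence empty or contractible.

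The function $\mu$ is linear on each simplicial cone. Shrinking to zero the coordinates of the vertices where $\mu<0$ shows that $\{\mu>0\}$ is homotopy equivalent to $\Sigma$. Consequently, \eqref{eq:euler} is $1$ if $\Sigma=\emptyset$ and $0$ otherwise. By \eqref{eq:HM}, it is the indicator of stability.
\end{proof}

\begin{proposition}\label{prop:Pi}
We have $\Pi_{\vec v}\ge0$ for all $\vec v\in G^3$. If $\vx\in\mathcal C$, then $\Pi_{(g_0,g_0,g_0)}>0$.
\end{proposition}

\begin{proof}
Consider
\[
\mathcal Y_{\vec v}=\{(B,B_1,B_2,B_3)\in\mathcal B\times\mathcal X:\pos(B,B_l)\le v_l\text{ for }l=1,2,3\}.
\]
If it is empty, then $\Pi_{\vec v}=0$ by Lemma~\ref{lem:count}. Assume it is not. For a polarization of $\mathcal B^4$ with a sufficiently small weight on the first factor, $\mathcal B\times\mathcal X$ is both the stable and the semistable locus. Hence the geometric quotients
\[
\mathcal M=\mathcal X/\mathbb G,\qquad\mathcal M_{\vec v}=\mathcal Y_{\vec v}/\mathbb G
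\]
are projective varieties. Their dimensions are $m-N$ and $d=\ell(\vec v)-m-N$, where $\ell(\vec v)=\sum_l\ell(v_l)$.

The variety $\mathcal Y_{\vec v}$ is open in a locally trivial bundle over $\mathcal B$ whose fiber is a product of three Schubert varieties. So the trace of Frobenius on its intersection complex is $\prod_lp_{\pos(B,B_l),v_l}(Q)$. The stack $[\mathcal Y_{\vec v}/\mathbb G]$ is, \'etale locally on $\mathcal M_{\vec v}$, a quotient by a finite group. Its intersection complex therefore pushes forward to that of $\mathcal M_{\vec v}$. We apply Lemma~\ref{lem:count}, the Lefschetz trace formula for this stack \cite{Be}, and the equality $|\mathbb G(\mathbb F_Q)|=Q^m(Q-1)^N|\mathcal B(\mathbb F_Q)|$. This gives
\begin{equation}\label{eq:trace}
\begin{split}
Q^{\ell(\vec v)/2}P_{\vx}(\kl_{v_1},\kl_{v_2},\kl_{v_3})\big|_{q=Q}
&=\sum_{(B_l)\in\mathcal X(\mathbb F_Q)}\ \prod_{l=1}^3p_{\pos(B_0,B_l),v_l}(Q)\\
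&=Q^m(Q-1)^N\sum_n(-1)^n\operatorname{Tr}\big(\mathrm{Fr}_Q,IH^n(\mathcal M_{\vec v})\big).
\end{split}
\end{equation}
The left side is a Laurent polynomial in $Q$. By purity \cite{BBD}, the eigenvalues of $\mathrm{Fr}_p$ on $IH^n$ have modulus $p^{n/2}$, so different degrees cannot cancel. Since \eqref{eq:trace} holds for all $Q=p^r$, linear independence of geometric sequences shows that every eigenvalue is an integer power of $p$. Thus the odd groups vanish, and the last sum in \eqref{eq:trace} is $\sum_nQ^n\dim IH^{2n}(\mathcal M_{\vec v})$.

Now \eqref{eq:trace} is an identity of Laurent polynomials, and we may return to $q=e^{2\pi ik}$. As $q-1=2iq^{1/2}\sin\pi k$, we obtain
\begin{equation}\label{eq:poincare}
\Pi_{\vec v}=\sum_nq^{n-d/2}\dim IH^{2n}(\mathcal M_{\vec v}).
\end{equation}

Suppose that some $v_l\ne g_0$. Then the fibers of the projective map $\mathcal M_{\vec v}\to\mathcal M$ have dimension at most $\ell(v_l)\le m-1$. We use the decomposition theorem and the relative hard Lefschetz theorem \cite[4.2.4, 5.4.5, 5.4.10]{BBD}. They give pure perverse sheaves $\mathcal G_0,\dots,\mathcal G_{m-1}$ on $\mathcal M$ such that the direct image of the perverse intersection complex is the sum over $r$ of the shifts of $\mathcal G_r$ by $-r,-r+2,\dots,r$. Hence
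\[
\Pi_{\vec v}=\sum_{r=0}^{m-1}[r+1]\sum_nq^{n/2}\dim H^n(\mathcal M,\mathcal G_r).
\]
By the hard Lefschetz theorem on $\mathcal M$, each inner sum is a sum of numbers $[b]$ with $1\le b\le\dim\mathcal M+1\le m$. Under \eqref{eq:S} all these factors are positive, so $\Pi_{\vec v}\ge0$.

If $\vec v=(g_0,g_0,g_0)$, then \eqref{eq:trace} equals $|\mathcal X(\mathbb F_Q)|=|\mathbb G(\mathbb F_Q)|\,|\mathcal M(\mathbb F_Q)|$. The variety $\mathcal M$ has only finite quotient singularities, and the same argument gives
\[
\Pi_{\vec v}=\prod_{j=1}^N[d_j]\cdot\sum_nq^{n-(m-N)/2}\dim IH^{2n}(\mathcal M).
\]
This is positive, by the hard Lefschetz theorem and $d_j\le m$. It remains to recall that $\mathcal X\ne\emptyset$ when $\vx\in\mathcal C$.
\end{proof}

\subsection{Positivity of the product formula}

\begin{theorem}\label{teo:positive}
Let $G$ be an irreducible Weyl group, and let $k$ be constant with $0<k\le1/|R_+|$. For all $\x,\y\in\RN$, the distribution $\nu_{\x,\y}$ is a probability measure supported in $H(\x,\y)$, and
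\[
J(\x,\xi)J(\y,\xi)=\int_{\RN}J(\z,\xi)\,d\nu_{\x,\y}(\z)\qquad\text{for all }\xi\in\mathbb C^N.
\]
If $k<1/|R_+|$ and $\x,\y$ are regular, then $\supp\nu_{\x,\y}=H(\x,\y)$.
\end{theorem}

\begin{proof}
For $N=1$ this is the classical product formula for Bessel functions (see \cite[Section 2.3]{R03}). Assume \eqref{eq:S}, and let $\x,\y$ be regular. We apply Corollary~\ref{cor:density}(b) and rewrite \eqref{eq:main} in the basis $(\kl_v)$, using \eqref{eq:fv} and \eqref{eq:Pi}. On the regular set, the density of $\nu_{\x,\y}$ is
\begin{equation}\label{eq:density}
\frac{|G|(2\sin\pi k)^N}{\mathbf c_k^2}\int_\Gamma\sum_{\vec v\in G^3}\Pi_{\vec v}(\vx)\prod_{l=1}^3f_{v_l}(\x_l,\eta)\,dw(\eta),\qquad\vx=(\x_+,\y_+,(-\z)_+).
\end{equation}
It is non-negative by Propositions~\ref{prop:fv} and~\ref{prop:Pi}.

Let $\phi_1,\phi_2\in C_c^\infty(\RN)$ be non-negative and $G$-invariant. Then $\gamma_{\x,\y}$ may be replaced by $\nu_{\x,\y}$ in \eqref{eq:smear}. Hence $\phi_1*\phi_2\ge0$ on the regular set, and by continuity everywhere. So the left side of \eqref{eq:smear} is non-negative for every non-negative $f\in C_c^\infty(\RN)$. The function $\langle\nu_{\x,\y},f\rangle$ is continuous and $G$-invariant in each of $\x,\y$. It is therefore non-negative for all $\x,\y$. By \eqref{eq:analytic}, this remains true at $k=1/m$.

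A non-negative distribution is a measure. Taking $\xi=0$ in \eqref{eq:product} shows that its mass is one. Its support lies in $H(\x,\y)$ by Theorem~\ref{teo:support}.

Finally, for generic $\vx\in\mathcal C$ the term $\vec v=(g_0,g_0,g_0)$ makes \eqref{eq:density} strictly positive. For regular $\x,\y$ the corresponding points $\z$ are dense in $H(\x,\y)$, by Subsection~\ref{sub:horn}.
\end{proof}

\begin{corollary}\label{cor:young}
Under the assumptions of Theorem~\ref{teo:positive}, let $1\le p\le\infty$, and let $f\in L^p(dw)$ and $g\in L^1(dw)$ be $G$-invariant. The Dunkl convolution extends to such pairs by
\begin{equation}\label{eq:extension}
f*g(\x)=\int g(\y)\int f\,d\nu_{\x,-\y}\,dw(\y).
\end{equation}
It satisfies \eqref{eq:young}, and $f*g\ge0$ whenever $f,g\ge0$.
\end{corollary}

\begin{proof}
For invariant Schwartz functions $f*g$ is invariant, and \eqref{eq:extension} follows by averaging over $G$. The operator $S_{\y}f(\x)=\int f\,d\nu_{\x,-\y}$ is given by probability measures. It preserves the integral with respect to $dw$, since $\mathcal F(\tau_{\y}f)(0)=\mathcal Ff(0)$. By Jensen's inequality it is a contraction on every $L^p(dw)$. Minkowski's integral inequality completes the proof.
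\end{proof}

\begin{remark}\label{rem:final}\normalfont
The Dunkl kernel of a reducible root system is a tensor product. So Theorem~\ref{teo:positive} and Corollary~\ref{cor:young} hold for every Weyl group, provided their assumptions on $k$ hold on each irreducible component.

It follows that Theorem~\ref{teo:support} is sharp. Fix regular $\x,\y$. For each open ball with rational center and radius which meets $H(\x,\y)$, choose a smooth function $f\ge0$ that is positive exactly on this ball. By \eqref{eq:analytic} and Theorem~\ref{teo:positive}, $\langle\nu_{\x,\y},f\rangle$ is a real-analytic function of $k$ which is not identically zero. There are countably many such balls. Hence $\supp\nu_{\x,\y}=H(\x,\y)$ for almost every multiplicity function $k>0$.
\end{remark}

\end{document}
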